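\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Deciding band surgery on fibered links]{Deciding band surgery on fibered links\\ and the tangle equations of recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A round of site-specific recombination is modeled by a band surgery, so finding its mechanism means finding a band between two given links. We give an algorithm which decides whether two oriented links differ by one coherent band surgery, provided that the link of smaller Euler characteristic is fibered. The other link is arbitrary, and so is the difference of the Euler characteristics. We also decide the existence of stepwise simplification pathways through fibered links. The results apply to Xer recombination on DNA catenanes.
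\end{abstract}

\maketitle

\section{Introduction}

In the tangle model of Ernst and Sumners \cite{ES}, an enzyme acts on circular DNA by exchanging one tangle for another. An experiment reveals the link types of the substrate and the product. The rest of the configuration is the unknown in a pair of tangle equations. For many moves between $2$-bridge links these equations have been solved \cite{D}. The exception is band surgery, which is the move performed locally by a recombinase.

Bands have been classified for particular pairs of links. Hirasawa and Shimokawa \cite{HS} treated the unknot and the $(2,2k)$-torus links. Darcy, Ishihara, Medikonduri and Shimokawa \cite{DIMS} treated genus one $2$-bridge knots and $(2,2k)$-torus links. For fibered links, Kobayashi \cite{Kob} and Buck, Ishihara, Rathbun and Shimokawa \cite{BIRS} characterized the bands which lead to another fibered link. Their criteria apply to a given arc in the fiber. They do not say whether an arc with a prescribed outcome exists, and a fiber usually contains infinitely many arcs.

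In this paper we settle the existence question. Given a fibered link $L$ and any link $L'$ of larger Euler characteristic, we decide whether a coherent band surgery turns $L$ into $L'$. In particular the question is decidable for any two fibered links. To our knowledge it was open even for that case. The proof has two parts. First we describe the product of the surgery, fibered or not, by a short recursion on surfaces. Then we run the recursion with unknown mapping classes. This gives a system of equations in which each unknown occurs twice, sometimes after capping off boundary circles, and we show that such systems can be decided.

We do not solve the problem for all pairs of links. The link of smaller Euler characteristic must be fibered, so our theorem complements the main theorem of \cite{DIMS} and does not contain it.

Section \ref{prelim} fixes notation. The results are stated in section \ref{main} and applied to recombination in section \ref{xer}. Section \ref{structure} establishes the recursion, section \ref{equations} treats the equations, and section \ref{algorithm} assembles the algorithm. Section \ref{summary} lists what remains open.

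\section{Tangles, bands and fibered links}\label{prelim}

Links are oriented. Seifert surfaces have no closed components, and $\chi(L)$ is the largest Euler characteristic of a Seifert surface of $L$. A surface attaining it is \emph{maximal}. A band surgery is \emph{coherent} if it respects the orientations outside the band. With $N$ denoting numerator closure, the equations
\[
N(U+0)=L,\qquad N(U+\tfrac1w)=L' \tag{$*$}
\]
have a solution $U$ compatible with the orientations if and only if $L$ and $L'$ differ by a coherent band surgery. Such a surgery changes the number of components by one, so $\chi(L)\ne\chi(L')$.

\begin{thm}[\cite{ST,HS}]\label{hs}
If a coherent band surgery turns $L$ into $L'$ and $\chi(L)<\chi(L')$, then the band lies in a maximal Seifert surface of $L$.
\end{thm}

\begin{thm}[{\cite[Proposition 1.3]{KR}}]\label{kr}
There is an algorithm which lists finitely many maximal Seifert surfaces of a given link, including every one up to isotopy in $S^3$.
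\end{thm}

If $L$ is fibered, its only maximal surface is the fiber $F$. For a properly embedded arc $\alpha\subset F$, let $L_\alpha$ be the boundary of $F$ cut along $\alpha$. By Theorem \ref{hs}, every coherent band surgery on $L$ which raises $\chi$ yields some $L_\alpha$.

Surfaces are compact and oriented, with parametrized boundary circles. The mapping class group $\Mod(\Sigma)$ fixes $\partial\Sigma$ pointwise. For a simple closed curve $a$, we write $T_a$ for the Dehn twist, $\Sigma|a$ for $\Sigma$ cut along $a$, and $\Sigma^a$ for the result of capping the two new circles with disks. Geometric intersection number is denoted by $i(\cdot,\cdot)$.

A \emph{marked book} is a triple $(\Sigma,\varphi,a)$, where $\Sigma$ is connected, $\varphi\in\Mod(\Sigma)$, and every component of $\Sigma\setminus a$ meets $\partial\Sigma$. Put $b=\varphi(a)$, and let $\bar\varphi:\Sigma^a\to\Sigma^b$ be the induced map. Let $H=H(\Sigma,a,b)$ be $\Sigma\times[0,1]$ with $2$-handles attached along $a\times\{1\}$ and $b\times\{0\}$. It is a sutured manifold with $R_+=\Sigma^a$ and $R_-=\Sigma^b$. Glue $R_+$ to $R_-$ by $\bar\varphi$ and collapse the arcs $\{p\}\times[0,1]$ for $p\in\partial\Sigma$. We obtain a link in a closed $3$-manifold, with Seifert surface $\Sigma^a$, and we say that the marked book \emph{presents} this link. Equivalently, it is the binding of the open book $(\Sigma,\varphi)$ after page-framed surgery on $a$. Conjugate marked books present the same link.

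We single out three types of marked books.
\begin{enumerate}
\item \emph{Crossing:} $i(a,b)>0$.
\item \emph{Split:} $a$ is separating and isotopic to $b$.
\item \emph{Reducible:} $a$ and $b$ are disjoint and nonseparating, and every component of $\Sigma\setminus(a\cup b)$ meets $\partial\Sigma$.
\end{enumerate}

In the reducible case let $\Sigma^{ab}$ be the result of cutting and capping along both curves. Both $\Sigma^a$ and $\Sigma^b$ are connected and arise from $\Sigma^{ab}$ by adding one tube. Sliding the feet of one tube to those of the other gives a homeomorphism $\sigma:\Sigma^b\to\Sigma^a$ which fixes the boundary, takes $a$ to $b$, and induces the trivial mapping class of $\Sigma^{ab}$. For any such $\sigma$, we call
\[
(\Sigma^b,\ \bar\varphi\circ\sigma,\ a)
\]
a \emph{reduction} of $(\Sigma,\varphi,a)$. It is again a marked book.

Finally, let $L$ have fiber $F$ and monodromy $h$, and let $\alpha\subset F$ be an arc. Attach a $1$-handle to $F$ at the ends of $\alpha$ to get an oriented surface $\Sigma_0$. Let $a_0$ be the union of $\alpha$ and the core of the handle. We put $\mathcal B(\alpha)=(\Sigma_0,h\cup\id,a_0)$.

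\section{Statement of Main Theorem: deciding band surgery}\label{main}

\begin{thm}\label{thm:main}
There is an algorithm which takes diagrams of a fibered link $L$ and of any link $L'$ with $\chi(L)<\chi(L')$, and decides whether one coherent band surgery turns $L$ into $L'$. If so, it finds such a band.
\end{thm}

Neither link is assumed to be hyperbolic or prime, and $L'$ may be split. The same method handles sequences of surgeries.

\begin{thm}\label{thm:path}
Given a fibered link $L$, any link $L'$, and $n\ge1$, it is decidable whether there is a sequence of coherent band surgeries
\[
L=L_0\to L_1\to\dots\to L_n=L'
\]
in which every step raises $\chi$ and $L_1,\dots,L_{n-1}$ are fibered.
\end{thm}

Both theorems rest on the following description of the product. Here $SFH$ is sutured Floer homology over $\mathbb Z/2$.

\begin{thm}\label{thm:structure}
Let $\alpha$ be an arc in the fiber of a fibered link $L\subset S^3$. Start with $\mathcal B(\alpha)$ and pass to a reduction as long as the marked book is reducible. After $m\ge0$ steps this ends at a marked book $(\Sigma,\varphi,a)$ which presents $L_\alpha$ and is crossing or split. The surface $\Sigma^a$ is maximal, so
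\[
\chi(L_\alpha)=\chi(L)+1+2m .
\]
\begin{enumerate}
\item In the crossing case $L_\alpha$ is nonsplit and $\dim SFH(H)=i(a,b)$. It is fibered if and only if $i(a,b)=1$.
\item In the split case $L_\alpha$ is the split union of two fibered links. Their monodromies are the restrictions of $\bar\varphi$ to the two components of $\Sigma^a$.
\end{enumerate}
\end{thm}

The criterion for $m=0$ and $L_\alpha$ fibered is due to \cite{BIRS}. Reduction is a form of Kobayashi's compression of pre-fiber surfaces \cite{Kob}, which he used to study fibered and split products. It is also a weak reduction of a circular handle decomposition in the sense of \cite{MG}.

\section{Results on recombination on DNA catenanes}\label{xer}

When the recombination sites are directly repeated or lie on different components, they orient the DNA, and the band surgery is normally coherent. Thus Theorem \ref{thm:main} decides the equations $(*)$ for such reactions.

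\subsection{Xer recombination on torus catenanes}
Bath, Sherratt and Colloms \cite{BSC} observed that Xer converts $(2,2k)$-torus catenanes into knots. The sites orient the catenane as the boundary of an annulus. The analysis in \cite{DIMS} assumes that the product is a genus one $2$-bridge knot. We can now test fibered products of every genus.

\begin{cor}
Let $C_k$ be the boundary of an unknotted annulus with $k\ne0$ full twists, and let $K$ be a fibered knot of genus $g\ge1$. It is decidable whether one coherent band surgery turns $C_k$ into $K$. Any such band comes from an arc $\alpha$ in the fiber of $K$ for which $\mathcal B(\alpha)$ reduces exactly $g-1$ times, ending on a torus with two holes with $i(a,b)=|k|$.
\end{cor}

\begin{proof}
We have $\chi(K)=1-2g<0=\chi(C_k)$. Theorems \ref{thm:main} and \ref{thm:structure} apply with $L=K$ and give $m=g-1$. The final surface $\Sigma^a$ is an unknotted annulus with $k$ full twists. Its complement is a solid torus with two sutures, each winding $|k|$ times, so its $SFH$ has dimension $|k|$.
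\end{proof}

\subsection{Stepwise unlinking}
Replication catenanes are $(2,2k)$-torus links with the parallel orientation, and they are fibered. In the stepwise model for their unlinking by XerCD-\emph{dif}-FtsK \cite{Ip,SIGSV}, each round raises $\chi$ and all the intermediates are fibered. Theorem \ref{thm:path} gives the following.

\begin{cor}
Given a fibered substrate and any product, one can compute all $n$ for which they are joined by $n$ coherent recombinations, each raising $\chi$, with fibered intermediates.
\end{cor}

Indeed $n$ is at most the difference of the Euler characteristics.

\subsection{Products which never occur}
The manifold $H$ has one $1$-handle and one $2$-handle relative to $R_-$. So every $L_\alpha$ has Morse--Novikov number at most $2$. This number is additive for connected sums of knots \cite{Bak}, and it is at least $2$ for a nonfibered knot.

\begin{cor}
A connected sum of two nonfibered knots is never obtained from a fibered link by a coherent band surgery which raises $\chi$.
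\end{cor}

\section{Proof of Theorem \ref{thm:structure}}\label{structure}

\begin{lemma}\label{lem:start}
The marked book $\mathcal B(\alpha)$ presents $L_\alpha\subset S^3$.
\end{lemma}

\begin{proof}
The open book $(\Sigma_0,h\cup\id)$ is the plumbing along $\alpha$ of $(F,h)$ and the annulus with trivial monodromy. The latter is an open book for $S^1\times S^2$. The curve $a_0$ is the core of the annulus, and it can be pushed into that summand, away from the plumbing sphere. Page-framed surgery on the core turns $S^1\times S^2$ into $S^3$, and the page into an unknotted annulus with no twists. So $\mathcal B(\alpha)$ presents the boundary of the plumbing of $F$ and this annulus. That surface is $F$ together with a flat band lying just above $\alpha$, and its boundary is $L_\alpha$.
\end{proof}

\begin{lemma}\label{lem:types}
A marked book presenting a link in $S^3$ is crossing, split or reducible.
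\end{lemma}

\begin{proof}
Suppose that $a$ and $b$ are disjoint. If $a$ separates, then $b=\varphi(a)$ induces the same partition of the boundary circles, with the same genera on corresponding sides. Both sides contain boundary circles, so the region between $a$ and $b$ is an annulus.

Suppose that $a$ does not separate, and that a component $P$ of $\Sigma\setminus(a\cup b)$ misses $\partial\Sigma$. Then $P$ is bounded by one copy of $a$ and one copy of $b$. The union of $P\times\{\frac12\}$, $a\times[\frac12,1]$, $b\times[0,\frac12]$ and the cores of the two handles is a closed surface. A loop in $\Sigma\times\{\frac34\}$ which crosses $a$ once meets this surface once. This is impossible in $S^3$.
\end{proof}

\begin{lemma}\label{lem:reduce}
A reducible marked book and its reductions present the same link.
\end{lemma}

\begin{proof}
Read $H$ from bottom to top. It starts at $\Sigma^b$, has a $1$-handle with belt circle $b$ and then a $2$-handle along $a$, and ends at $\Sigma^a$. The two curves are disjoint, so the handles can be attached in the opposite order. The middle level is then $\Sigma^{ab}$.

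Cut the glued manifold along this level instead. Starting from $\Sigma^{ab}$, we meet a $1$-handle with belt circle $b\subset\Sigma^a$. We then pass to $\Sigma^b$ by $\bar\varphi$, and meet a $2$-handle along $a$. So the new sutured manifold is $H(\Sigma^b,a,\bar\varphi(b))$. Its gluing map is the map from $\Sigma^{ab}=(\Sigma^a)^b$ to $(\Sigma^b)^{\bar\varphi(b)}$ induced by $\bar\varphi$. By the choice of $\sigma$, these are the data of $(\Sigma^b,\bar\varphi\sigma,a)$.
\end{proof}

\begin{lemma}\label{lem:taut}
If a crossing marked book presents a link in $S^3$, then the link is nonsplit, $\Sigma^a$ is maximal, and $\dim SFH(H)=i(a,b)$.
\end{lemma}

\begin{proof}
Put $a$ and $b$ in minimal position. Then $(\Sigma,a,b)$ is a balanced sutured Heegaard diagram for $H$.

If $a$ is nonseparating, then $H$ is a submanifold of $S^3$ with connected boundary. So it is irreducible, and $H_2(H)=0$, which means that there are no nonzero periodic domains.

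If $a$ separates, then each of the two compression bodies has only one essential disk, bounded by $a$ or by $b$ respectively. These curves are not isotopic, so $H$ is irreducible by Haken's lemma \cite{CG}. The periodic domains are the multiples of $\Sigma'-\varphi(\Sigma')$, where $\Sigma'$ is one side of $a$. This domain takes both signs near a point of $a\cap b$.

In both cases the diagram is admissible. The differential counts immersed bigons between $a$ and $b$, and there are none. Hence $\dim SFH(H)=i(a,b)>0$. An irreducible balanced sutured manifold with nonzero $SFH$ is taut \cite[Proposition 9.18]{Ju}. Therefore the link exterior is irreducible and $\Sigma^a$ is norm-minimizing in it \cite{Gab}, so $\Sigma^a$ is maximal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We have $\chi(\Sigma_0^{a_0})=\chi(F)+1$, and each reduction raises the Euler characteristic by $2$. So the process stops. By Lemmas \ref{lem:start}--\ref{lem:reduce}, the last marked book presents $L_\alpha$ and is crossing or split.

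In the crossing case apply Lemma \ref{lem:taut}. If $i(a,b)=1$, the handles cancel and $H$ is a product. Conversely, if $L_\alpha$ is fibered, then $\Sigma^a$ is its fiber and $\dim SFH(H)=1$.

In the split case, $a\times[0,1]$ and the cores of the handles form a sphere. It decomposes the manifold as the connected sum of the two open books in the statement. Both summands are $S^3$, and the union of the two fibers is maximal for the split link.
\end{proof}

\section{Quadratic equations in mapping class groups}\label{equations}

In this section surfaces are connected and may be closed. Let $\Mod^*(\Sigma)$ be the finite extension of $\Mod(\Sigma)$ in which the parametrized boundary circles may be permuted. An orientation-preserving embedding $\iota:W\to\Sigma$ induces $\iota_*:\Mod(W)\to\Mod(\Sigma)$. We do not require $\iota$ to be essential. A circle of $\partial W$ is \emph{capped} by $\iota$ if it bounds a disk component of the complement of $\iota(W)$.

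We use \emph{surface variables} $x\in\Mod(W_x)$ and \emph{integer variables} $n\in\mathbb Z$. An \emph{occurrence} on $\Sigma$ is an expression $\iota_*(x)^{\pm1}$ or $T_c^{\pm n}$, where the embedding $\iota$ or the curve $c$ is given. An \emph{equation} on $\Sigma$ says that a product of occurrences and constants from $\Mod^*(\Sigma)$ is trivial. A finite system of equations, on various surfaces, is \emph{quadratic} if each surface variable occurs at most twice in the whole system. Integer variables may occur any number of times.

\begin{thm}\label{thm:quad}
It is decidable whether a quadratic system has a solution.
\end{thm}

A conjugate of an occurrence by a constant is an occurrence. So an equation can be rewritten as
\[
\text{(product of occurrences)}=\text{constant},
\]
and the constant must lie in $\Mod(\Sigma)$ if there is a solution.

An occurrence $\iota_*(x)^{\pm1}$ is \emph{full} if the complement of $\iota(W)$ consists of disks and boundary collars. Then $\iota_*$ is onto. For $\Sigma$ of genus $g$ with $r$ boundary circles, put $\kappa(\Sigma)=4g+r$. Capping a circle lowers $\kappa$. If $\iota$ caps nothing, then $\kappa(W)\le\kappa(\Sigma)$, with equality exactly when the occurrence is full. If $\kappa(\Sigma)\le3$, then $\Mod(\Sigma)$ is abelian. If $\kappa(\Sigma)\ge4$, then every occurrence which is not full is supported off some essential nonperipheral curve.

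\subsection{Curve graphs}
Until the proof of Theorem \ref{thm:quad}, fix $\Sigma$ with $\kappa(\Sigma)\ge4$ and put $G=\Mod^*(\Sigma)$. Let $\mathcal C$ be the curve graph, with metric $d$. For a torus with at most one hole or a sphere with four holes, this is the Farey graph.

Below, $Y$ denotes a proper connected essential subsurface other than a pair of pants, and $d_Y$ is its projection distance \cite{MM2}. Nonperipheral annuli are allowed. A multicurve \emph{cuts} $Y$ if its projection is nonempty, and otherwise \emph{misses} $Y$. We use the following facts. All their constants are computable.

\begin{enumerate}
\item[(C1)] $\mathcal C$ is $\delta$-hyperbolic \cite{MM1,HPW}.
\item[(C2)] If every vertex of a geodesic cuts $Y$, its projection to $Y$ has diameter at most $M$. Any two curves $u,v$ are joined by a tight geodesic. If a curve $p$ on it cuts $Y$, then $d_Y(u,p)\le M$ or $d_Y(p,v)\le M$ \cite{MM2,W1}.
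\item[(C3)] There is $K_0$ such that, for any curves $u,v$, the subsurfaces with $d_Y(u,v)>4K_0$ carry a strict partial order $\prec$ in which exactly the overlapping pairs are comparable. If $Y\prec Y'$, then $d_Y(\partial Y',v)\le K_0$ and $d_{Y'}(\partial Y,u)\le K_0$ \cite{BKMM,CLM}.
\item[(C4)] If $d(u,v)\le K$ and $d_Y(u,v)\le K$ for all $Y$ cut by both curves, then $i(u,v)$ is bounded in terms of $K$ \cite{Wat}.
\item[(C5)] For each $\epsilon$ there are $R$ and $N$ with the following property. If $d(u,v)\ge R$, then at most $N$ elements of $G$, modulo boundary twists, move both $u$ and $v$ by at most $\epsilon$ \cite{Bow,W2}.
\end{enumerate}

Choose one curve in each $G$-orbit. Enlarge a finite generating set of $G$ by all elements supported off one of these curves. Let $|g|$ be the resulting word length and $\mathcal G$ the Cayley graph. The orbit map $\mathcal G\to\mathcal C$ is a quasi-isometry \cite[Lemma 3.2]{MM1}. Its constants are computable from representatives of the finitely many orbits of vertices and edges. So $\mathcal G$ is hyperbolic with a computable constant.

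\subsection{Equations without full occurrences}
Let $\mathcal M$ be the graph of nonempty multicurves, two being adjacent if their intersection number is zero. In the Farey cases put $\mathcal M=\mathcal C$. A closed path in $\mathcal M$ has \emph{size at most $A$} if its length, and the intersection numbers between its vertices, are at most $A$. Such paths form finitely many $G$-orbits, which can be listed. The next lemma is a variant of Webb's isoperimetric inequality \cite{W3}, which was also proved by tightening.

\begin{lemma}\label{lem:fill}
Given $\ell$, one can compute $A$ such that every closed path of length $\ell$ in $\mathcal M$ bounds a disk diagram with at most $A$ cells, each of size at most $A$.
\end{lemma}

\begin{proof}
In the Farey graph, $\ell$ triangles suffice. Otherwise we induct on $\ell$, the case $\ell\le3$ being clear. Let the vertices be $v_j$, with $j\in\mathbb Z/\ell$.

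To \emph{tighten} $v_j$, replace it by the nonperipheral boundary of the subsurface filled by $v_{j-1}\cup v_{j+1}$. This multicurve is nonempty and disjoint from $v_j$, so the replacement costs two triangles. Afterwards we have
\begin{center}
$(P_j)$\quad every $Y$ missed by $v_{j-1}$ and $v_{j+1}$ is missed by $v_j$.
\end{center}
Tightening a neighbor preserves $(P_j)$. To see this, suppose that $v_{j+1}$ is replaced by $\partial X$, where $X$ is filled by $v_j\cup v_{j+2}$. Suppose that $v_{j-1}$ and $\partial X$ miss $Y$ while $v_j$ cuts it. Then $Y\subset X$. So the old $v_{j+1}$ missed $Y$, which contradicts the old $(P_j)$. Hence, after tightening each vertex once, all the $(P_j)$ hold.

For each $Y$, the vertices which cut $Y$ form cyclic runs, and each run has at least two vertices. Suppose that some $Y$ has two or more runs. Then two vertices missing $Y$ divide the path into arcs of length at least $3$. Both vertices are adjacent to a nonperipheral component of $\partial Y$. This splits the path into two closed paths of length less than $\ell$, and induction applies.

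Otherwise, for each $Y$, any two vertices cutting $Y$ are joined by a subpath all of whose vertices cut $Y$. Their projection distance is then bounded linearly in $\ell$. By (C4), the path itself has computably bounded size.
\end{proof}

\begin{lemma}\label{lem:small}
Let $e$ be an equation on $\Sigma$ with no full occurrence. One can compute finitely many systems on surfaces of smaller $\kappa$ such that an assignment solves $e$ if and only if it extends to a solution of one of them. In each system, an old surface variable occurs as often as in $e$, and a new one occurs twice.
\end{lemma}

\begin{proof}
Write $e$ as $u_1\cdots u_n=1$, where each $u_j$ is a constant or an occurrence. Fix a vertex $o$ of $\mathcal M$. If $u_j$ is a constant, fix a path $\pi_j$ from $o$ to $u_jo$. Otherwise choose a curve $c_j$ disjoint from the support of $u_j$, and fix a path $\pi_j$ from $o$ to $c_j$. All these paths are taken to have positive length.

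Given a solution, put $p_j=u_1\cdots u_j$ and $p_0=1$. For a constant $u_j$ take the path $p_{j-1}\pi_j$. For an occurrence take $p_{j-1}\pi_j$ followed by the reverse of $p_j\pi_j$. These paths join up to a closed path whose length is known in advance. Fill it by Lemma \ref{lem:fill}.

Each cell is a translate $g\lambda$ of a path $\lambda$ from a finite list. Call $g$ the \emph{frame} of the cell. The outer side of a boundary edge has as frame the element $p_j$ used to define it. So each side of each edge has a frame $g$, and the edge is the $g$-translate of a known edge.

The elements supported off the two ends of a known edge form a subgroup of finite index in its stabilizer. Hence the two frames of an edge satisfy $g^{-1}g'=k\xi$. Here $k$ is a constant from a computable finite list, and $\xi$ is supported off the ends of the known edge belonging to $g'$. We regard $\xi$ as a product of new surface variables, one for each complementary component of those ends.

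Going once around a vertex of the diagram, the changes of frame multiply to $1$. Each $\xi$ appears in these relations at the two ends of its edge. Each $u_j=p_{j-1}^{-1}p_j$ appears once, at an outer corner. Conversely these relations imply $e$, because they are the face relations of the dual diagram, whose boundary reads $u_1\cdots u_n$. There are finitely many choices for the diagram, its known edges and the constants, and we list them all.

It remains to lower $\kappa$. Move the constants of one vertex relation to the right. It then says that a product of occurrences, all supported off one known multicurve $v$, equals a constant $k$. Discard the system unless $k$ is supported off $v$. Let $\Sigma_1,\dots,\Sigma_t$ be the components of $\Sigma|v$. The kernel of $\prod\Mod(\Sigma_j)\to\Mod(\Sigma)$ is generated by the elements $T_{c'}T_{c''}^{-1}$, where $c',c''$ are the two copies of a curve of $v$ \cite[Section 3.6]{FM}. So the relation is equivalent to one equation on each $\Sigma_j$, with a new integer variable for each curve of $v$. Each occurrence of a surface variable goes to one $\Sigma_j$, and $\kappa(\Sigma_j)<\kappa(\Sigma)$.
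\end{proof}

\subsection{Full occurrences}
We need an effective form of Maher's bound on conjugators \cite{Mah}. For $w\in G$, let $Z(w)$ be the set of elements of $\Mod(\Sigma)$ which commute with $w$.

\begin{lemma}\label{lem:conj}
Given $D$, one can compute $B$ with the following property. If $w,y\in G$ satisfy $|w|\le D$ and $|y^{-1}wy|\le D$, then $|zy|\le B$ for some $z\in Z(w)$.
\end{lemma}

\begin{proof}
We work in $\mathcal C$. Suppose that $w$ moves two curves $u,v$ by at most $D$, and that $d(u,v)\le d(u,zv)$ for all $z\in Z(w)$. It suffices to bound $d(u,v)$. Assume that it is very large compared with the computable constants below.

Let $r$ be the number of boundary circles, and take $R,N$ from (C5) for $\epsilon=4\delta$. Let $z=w^{j\cdot r!}\in Z(w)$, where $1\le j\le N$. If $p\in[u,v]$ is far from both ends, then $zp$ is within $2\delta$ of a point $p'\in[u,v]$. If $d(p,p')>2\delta$, then the triangle inequality through $p'$ and $zp$ shows that $d(u,zv)$ or $d(zu,v)$ is less than $d(u,v)$. This is excluded, so $d(p,zp)\le4\delta$. By (C5), $w$ has finite order $q\le N\cdot r!$ modulo boundary twists.

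Now take a tight geodesic from $u$ to $v$, and a curve $p$ on it far from both ends. All powers of $w$ move $u$, $v$ and $p$ by at most a computable $D'$. We claim that there is a curve $c$ with $d(p,c)\le D'+1$ and $i(c,w^jc)\le I$ for all $j$, where $I$ is computable.

Put $K=6M+4K_0+1$. If $d_Y(p,w^jp)\le K$ whenever it is defined, take $c=p$ and use (C4). Otherwise choose $Y$ and $j$ with $d_Y(p,w^jp)>K$. By (C2), $\partial Y$ is within $D'+1$ of $p$. So the boundaries of all the translates $Y_l=w^lY$ are far from $u$ and $v$. Again by (C2),
\[
d_{Y_l}(u,w^su)\le M\quad\text{and}\quad d_{Y_l}(v,w^sv)\le M\qquad\text{for all }l,s.
\]
Apply the tightness statement in (C2) to $p$ and to $w^jp$. It gives $d_Y(u,v)>K-3M$. Hence $d_{Y_l}(u,v)>K-5M>4K_0+M$ for all $l$.

So (C3) applies to the $Y_l$, and $w$ preserves the order. Indeed, if $Y_l\prec Y_s$ and $Y_{s+1}\prec Y_{l+1}$, then $\partial Y_{s+1}$ projects in $Y_{l+1}$ within $K_0$ of both $wv$ and $u$. This would give $d_{Y_{l+1}}(u,v)\le2K_0+M$. An automorphism of a finite partially ordered set cannot take an element to a different comparable element. Applying this to the powers of $w$, we find that no two of the $Y_l$ overlap. They are homeomorphic, so their boundaries are disjoint. Take $c$ to be a nonperipheral component of $\partial Y$. This proves the claim.

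The curves $c$ with $i(c,w^jc)\le I$ for all $j$ lie in at most $Q$ orbits of $Z(w)$, where $Q$ is computable. To see this, represent $w$ by a periodic isometry $\bar w$ followed by twisting in boundary collars. The geodesic representatives of the orbit of $c$ extend to a $\bar w$-invariant triangulation of computably bounded size. So there are boundedly many such curves up to homeomorphisms which commute with $\bar w$ and preserve each boundary circle. Such a homeomorphism is equivariantly isotopic to one which is the identity on the collars, and then it lies in $Z(w)$.

Finally, choose $Q+1$ curves $p_j$ along the geodesic, far from its ends and more than $2D'+2$ apart. Let $c_j$ be the corresponding curves from the claim. There are $j<l$ and $z\in Z(w)$ with $zc_l=c_j$. Then
\[
d(u,zv)\le d(u,p_j)+2D'+2+d(p_l,v)<d(u,v),
\]
a contradiction.
\end{proof}

The next lemma follows the approach to quadratic equations in hyperbolic groups \cite{Ol,GL}. Since $\mathcal G$ is not locally finite, Lemma \ref{lem:conj} replaces the usual counting argument.

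\begin{lemma}\label{lem:bounded}
Let $\mathcal W$ be a word in coefficient letters $w_1,\dots,w_q$, each occurring once, and variables $x_1,\dots,x_s$, each occurring twice. Given $D$, one can compute $B$ with the following property. Assign to the $w_j$ any elements of $G$ of length at most $D$. If $\mathcal W=1$ has a solution in $\Mod(\Sigma)$, then it has one with all $|x_j|\le B$.
\end{lemma}

\begin{proof}
We may assume $q\ge1$. Write the cyclic word on a polygon and glue the sides in pairs. This gives a surface of Euler characteristic $\chi_0$, whose boundary carries the coefficients.

A \emph{state} is a cyclic word of the same kind, with the same coefficients and the same $\chi_0$, together with a prescribed permutation of the boundary circles of $\Sigma$ for each variable. We use three moves between states.
\begin{enumerate}
\item Subdivide a variable, $x=x'x''$, or merge such a pair.
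\item Delete an adjacent pair $xx^{-1}$.
\item If a subword $UxV$ contains only one occurrence of $x$, replace $x$ by the new variable $y=UxV$.
\end{enumerate}
The third move is a cut and paste of the polygon. All the moves preserve solvability. A solution after a move yields a solution before it, with computable control of the lengths.

Merging and deleting do not increase the \emph{total length} $\sum|x_j|$ of a solution. When neither is possible, every interior vertex of the glued surface has valence at least $3$. Counting cells then shows that there are at most $3(1-\chi_0)$ variables. Let $s_0$ be the larger of this number and $s$.

Consider the states reachable from the original one through states with at most $s_0+4$ variables. They form a finite set of computably bounded size. Among those with at most $s_0$ variables, and among their solutions, choose one of least total length. We show that this length is computably bounded. Carrying the solution back along a shortest sequence of moves then proves the lemma.

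Choose a geodesic word for each letter. The relation becomes a geodesic polygon in $\mathcal G$ with at most $2s_0+q$ sides. Approximate it by a closed path in a tree, with computable additive error. A closed path in a tree crosses each edge equally often in the two directions. So if some variable is very long, one of its sides contains a long segment which fellow travels a segment of another side in the opposite direction. They stay within a computable distance $\epsilon$ of each other. The second side also belongs to a variable, since the coefficients are short. Put $\Lambda=\epsilon+1$.

Suppose first that we can choose matching subsegments of length $\Lambda$ which come from different variables, or from nonoverlapping parts of one variable. Subdivide, so that the word reads $x\,U\,x'\,V$, where the distinct letters $x,x'$ label these subsegments. Both $xUx'$ and $x'Vx$ have length at most $\epsilon$ in $G$. One of these two subwords contains only one occurrence of $x$. Move (3) then replaces a variable of length $\Lambda$ by one of length at most $\epsilon$. After merging and deleting, we have contradicted minimality.

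Otherwise the two long segments come from one variable. They correspond to two intervals of its geodesic word, matched by an isometry. This isometry is a translation by less than $\Lambda$, since a reflection or a longer translation gives the previous case. Subdivide so that the intersection of the intervals is a variable $y$. The word reads $y\,U\,y^{-1}V$ with $|U|,|V|\le\epsilon+\Lambda$. By Lemma \ref{lem:conj}, we can replace the long element $y$ by an element $zy$ of bounded length, where $z\in Z(V)$. This preserves the relation and the permutation of $y$, and again contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
We replace a system by finitely many quadratic systems, one of which is solvable exactly when the original is. Each replacement lowers the multiset of the numbers $\kappa$ of the equations, in the multiset order. So the process terminates.

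Suppose that all equations have $\kappa\le3$. Then each occurrence is a homomorphism to a finitely generated abelian group. Using exponent sums in finite generating sets of the groups $\Mod(W_x)$, the system becomes a linear system over $\mathbb Z$, which we solve.

Otherwise let $e$ be an equation on a surface $\Sigma$ with the largest $\kappa$. Suppose that $x\in\Mod(W)$ has a full occurrence $\iota$ in $e$. If this is its only occurrence, delete $e$, since it can always be solved for $x$. So let $\iota'$ be the other occurrence. Let $A$ and $A'$ be the sets of circles capped by $\iota$ and $\iota'$, and use subscripts for capping. Replacing $W$ by $W_{A\cap A'}$, we may assume that $A\cap A'=\emptyset$. We identify $\Sigma$ with $W_A$.

\emph{Case 1: $A'\ne\emptyset$.} The kernel $\mathcal K$ of $\Mod(\Sigma)\to\Mod(\Sigma_{A'})$ consists of the maps which push the capping disks of $A'$ along framed braids. Such a braid can be moved off the capping disks of $A$. So every element of $\mathcal K$ is $\iota_*(k)$ for some $k\in\Mod(W)$ with $\iota'_*(k)=1$. Thus we can multiply the first occurrence of $x$ by any element of the normal subgroup $\mathcal K$ without changing the second. We may therefore replace $e$, written with its constant in $\Mod(\Sigma)$, by its image on $\Sigma_{A'}$. This lowers $\kappa$.

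If $A'=\emptyset$, let $\Sigma'$ be the target of $\iota'$. Then $\kappa(W)\le\kappa(\Sigma')\le\kappa(\Sigma)=\kappa(W)-|A|$. So $A=\emptyset$, and both embeddings are homeomorphisms up to collars.

\emph{Case 2: $A=A'=\emptyset$ and the occurrences lie in different equations.} Solve $e$ for $x$, substitute in the other equation, and delete $e$.

If none of these steps applies, every variable with a full occurrence in $e$ occurs twice in $e$, through homeomorphisms. Identify its surface with $\Sigma$ by the first one. The second occurrence is then $fx^{\pm1}f^{-1}$ for a constant $f\in G$. Treat the blocks of constants and nonfull occurrences between the full ones as coefficients. Their lengths are at most a computable $D$, whatever the values of their variables.

By Lemma \ref{lem:bounded}, we may require each full variable to have length at most $B$. It is then one of finitely many products of constants and new variables supported off fixed curves. Substitute in turn each such product which lies in $\Mod(\Sigma)$. Every new variable occurs twice, and $e$ now has no full occurrence. Lemma \ref{lem:small} replaces it by equations of smaller $\kappa$.
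\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:path}}\label{algorithm}

The complement of a Seifert surface $S$ is a sutured manifold $X$ with sutures $\partial S\times I$ and a gluing map $R_+\to R_-$. An \emph{isomorphism} of such sutured manifolds preserves the orientation, the surfaces $R_\pm$, and the parametrized product structure of the sutures. We write $f_\pm$ for its restrictions to $R_\pm$.

We use three standard results.
\begin{enumerate}
\item[(H1)] The homeomorphism problem for Haken manifolds with boundary patterns is decidable \cite[Theorem 6.1.6]{Mat}. In particular, links can be recognized.
\item[(H2)] The characteristic submanifold of a Haken pair is unique up to isotopy and can be constructed. Between its simple complementary pieces there are finitely many isotopy classes of homeomorphisms of pairs, and they can be listed \cite{Joh}, \cite[Chapter 6]{Mat}.
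\item[(H3)] If a product of Dehn twists about disjoint curves in $\partial X$ extends over $X$, then it agrees on $\partial X$ with a product of twists about disks and annuli bounded by copies of these curves \cite{McC}.
\end{enumerate}
Baroni \cite[Section 2]{Bar} carries out a computation closely related to the next lemma.

\begin{lemma}\label{lem:aut}
Let $X$ be the complement of a maximal Seifert surface of a nonsplit link, and put $R=R_+\sqcup R_-$. One can compute automorphisms $f_1,\dots,f_N$, disjoint products $W_j\times I\subset X$ running from $R_-$ to $R_+$, and multitwists $t_1,\dots,t_l$ of $R$, with the following property. Up to isotopy fixing $\partial R$, the restrictions to $R$ of the automorphisms of $X$ are exactly the maps
\[
f_k\circ\prod_j(\psi_j\times\id_{\partial I})\circ\prod_s t_s^{n_s},\qquad \psi_j\in\Mod(W_j),\quad n_s\in\mathbb Z .
\]
\end{lemma}

\begin{proof}
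We may assume that $X$ is not a ball. Construct the characteristic submanifold of $(X,R)$. Its Seifert components meet $R$ in annuli.

Each $I$-bundle component over a base of negative Euler characteristic is a product from $R_-$ to $R_+$. Otherwise its horizontal boundary would lie in, say, $R_+$. Replacing it by the frontier annuli would give a homologous surface of smaller norm, although $X$ is taut. These product components are the $W_j\times I$.

Let $\Gamma\subset R$ consist of $\partial R$ and the curves in which the frontier of the characteristic submanifold meets $R$, one from each isotopy class in $R$. Every component of $R|\Gamma$ with negative Euler characteristic is an end of some $W_j\times I$ or a face of a simple piece.

The \emph{type} of an automorphism records how it permutes the oriented curves of $\Gamma$ and the components of $R|\Gamma$, together with its free isotopy classes on the faces of the simple pieces. By (H2), there is a computable finite list of candidate types. An automorphism of trivial type acts on each $W_j\times I$ as a product map, up to isotopy. So on $R$ it is a product of maps $\psi_j\times\id_{\partial I}$ and a multitwist about $\Gamma$. All the maps $\psi_j\times\id_{\partial I}$ extend over $X$.

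No curve of $\Gamma$ bounds a disk. So by (H3), the multitwists about $\Gamma$ which extend are generated by the extendable elements of the form $T_cT_{c'}^{\pm1}$ with $c,c'\in\Gamma$. We test each of these by (H1), using a labeled graph which cuts $\partial X$ into disks as boundary pattern. This gives the $t_s$.

Finally, represent each candidate type by a homeomorphism of $R$ which agrees with a product map on the ends of the $W_j\times I$. The type occurs if and only if this homeomorphism extends after composition with some multitwist about $\Gamma$. We decide this by (H1). As boundary pattern we use $\Gamma$, the boundary of the sutures, and a labeled spine inside each component of $R|\Gamma$ of negative Euler characteristic. For each type which occurs, we find one automorphism $f_k$ by search.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use Theorem \ref{kr} to find the fiber $F$ of $L$, and search for a product structure on its complement to get the monodromy $h$. List the maximal Seifert surfaces of $L'$. If $L'$ is nonsplit, let $X_1,\dots,X_N$ be their complements, with gluing maps $g_1,\dots,g_N$. Counting the generators in admissible sutured Heegaard diagrams gives an integer $\rho$ with $\dim SFH(X_k)\le\rho$ for all $k$. If $L'$ is split, put $\rho=0$.

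By Theorems \ref{hs} and \ref{thm:structure}, we must decide whether $L'=L_\alpha$ for some arc $\alpha$. For such an arc the number $m$ of reductions is determined by $\chi(L')-\chi(L)$, and every marked book in the process has $i(a,b)\le\rho$.

\emph{Normal forms.} Fix $\Sigma$ and an oriented curve $a$. The stabilizer of $a$ in $\Mod(\Sigma)$ is the image of the mapping class group of $\Sigma|a$. It has finitely many orbits on the oriented curves meeting $a$ at most $\rho$ times, and they can be listed. So we can compute a finite set of constants $s\in\Mod(\Sigma)$ such that every $\varphi$ with $i(a,\varphi(a))\le\rho$ satisfies
\[
z\varphi z^{-1}=s\,x
\]
for some $s$ in the set and some $x,z$ in the stabilizer. We treat $x$ and $z$ as surface variables on $\Sigma|a$, or as pairs of variables if $a$ separates. The curve $b=s(a)$, and hence the type of the marked book $(\Sigma,sx,a)$, depends only on $s$.

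\emph{The chain of equations.} There are finitely many arcs in $F$ up to isotopy and the action of $\Mod(F)$. Choose a representative $\alpha^*$ and form $\Sigma_0$ and $a_0$ from it. The other arcs in its orbit are obtained by keeping $\alpha^*$ and replacing $h$ by $yhy^{-1}$, with $y\in\Mod(F)$. Choose a constant $s_0$ and write
\begin{equation}\label{first}
z_0\,(yhy^{-1}\cup\id)\,z_0^{-1}=s_0x_0\qquad\text{on }\Sigma_0 .
\end{equation}
For $0\le j<m$, require $s_j$ to be of reducible type, and fix a map $\sigma_j$ as in section \ref{prelim}. Put $b_j=s_j(a_j)$, $\Sigma_{j+1}=\Sigma_j^{b_j}$ and $a_{j+1}=a_j$. Choose $s_{j+1}$ and write
\begin{equation}\label{step}
z_{j+1}\,(\bar s_j\,\bar x_j\,\sigma_j)\,z_{j+1}^{-1}=s_{j+1}x_{j+1}\qquad\text{on }\Sigma_{j+1}.
\end{equation}
Here $\bar x_j$ is the image of $x_j$ in $\Mod(\Sigma_j^{a_j})$. Since
\[
\bar s_j\bar x_j\sigma_j=(\bar s_j\sigma_j)(\sigma_j^{-1}\bar x_j\sigma_j),
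\]
the middle factor in \eqref{step} is a constant times an occurrence of $x_j$ with two capped circles. We require $s_m$ to be of crossing or split type.

\emph{The last equation.} Suppose that $s_m$ is of crossing type and $L'$ is nonsplit. Put $H=H(\Sigma_m,a_m,s_m(a_m))$. By Lemma \ref{lem:taut}, the last marked book presents $L'$ if and only if there are $k$ and an isomorphism $f:H\to X_k$ such that
\begin{equation}\label{last}
f_-\,\bar s_m\,\bar x_m=g_k\,f_+ .
\end{equation}
Discard $H$ if it is reducible or if $R_\pm$ is compressible. Otherwise use (H1) to decide whether an isomorphism $H\to X_k$ exists, and find one if it does. Every other isomorphism differs from it by an automorphism of $X_k$. By Lemma \ref{lem:aut}, condition \eqref{last} becomes a finite choice of equations, one equation for each component of the Seifert surface. Each $\psi_j$ occurs once in $f_+$ and once in $f_-$.

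Suppose instead that $s_m$ is of split type. Check that $L'$ is a split union of two fibered links, and compute their monodromies $h_1,h_2$. The last marked book presents $L'$ if and only if the restrictions of $\bar s_m\bar x_m$ to the two components are conjugate to $h_1$ and $h_2$ in some order. After choosing how the boundary circles correspond, this gives two equations. Each has one new variable, the conjugator, which occurs twice.

\emph{Conclusion.} We have produced finitely many systems. In each of them, $y$ and the $z_j$ occur twice. Each $x_j$ occurs once in the equation which introduces it and once in the next. So all the systems are quadratic.

If one of them has a solution, put $\alpha=y^{-1}(\alpha^*)$. By Lemmas \ref{lem:start} and \ref{lem:reduce}, all the marked books $(\Sigma_j,s_jx_j,a_j)$ present $L_\alpha$. The last equation then gives $L_\alpha=L'$.

Conversely, suppose that $L_\alpha=L'$. Carry out the process of Theorem \ref{thm:structure}, conjugating into normal form at each stage and reducing by the chosen $\sigma_j$. This produces a solution of one of the systems.

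Theorem \ref{thm:quad} therefore decides whether a band exists. If it does, we find one by enumerating the arcs of $F$ and recognizing the links $L_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
There are finitely many possibilities for the numbers $\chi(L_j)$. For each of them, write one chain of equations \eqref{first}, \eqref{step} for every step of the pathway.

By Theorem \ref{thm:structure}, a step has a fibered product exactly when its last marked book satisfies $i(a,b)=1$. So for every step but the last we require this of $s_m$. The manifold $H$ is then a product, which gives a constant homeomorphism $\tau:R_-\to R_+$. The resulting link has fiber $\Sigma_m^{a_m}$ and monodromy $\tau\bar s_m\bar x_m$. Use this expression in place of $h$ in equation \eqref{first} of the next step.

Since $h$ appears only once in \eqref{first}, this is the second occurrence of $x_m$. The last step is compared with $L'$ as before. The resulting systems are quadratic, and Theorem \ref{thm:quad} applies.
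\end{proof}

\section{Summary}\label{summary}

The equations $(*)$ for a coherent band surgery are decidable whenever the link of smaller Euler characteristic is fibered. This covers all pairs of fibered links, every fibered product of Xer recombination on torus catenanes, and simplification pathways with fibered intermediates.

The algorithm decides existence and finds one solution. We do not claim that the number of solutions is finite, and we give no useful bound on the running time. Two cases remain open. One is a coherent band whose link of smaller Euler characteristic is not fibered, as happens for most $2$-bridge knots. The band still lies in one of finitely many surfaces, but the cut surface can have many compressing disks, and our recursion does not apply. The other is a noncoherent band, which models recombination on inversely repeated sites. There Theorem \ref{hs} is not available.

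\end{document}
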